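\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}

\begin{document}

\title[A Roth theorem with polynomial bounds]{A Roth theorem in $\R^2$ with polynomial bounds and a related recurrence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Zhu showed that a set of density $\ep$ in $[0,N^2]\times[0,N^3]$ contains $x$, $x+t$, $x+(t_1^2+t_2^2,t_1^3+t_2^3)$ with $t_1,t_2>\delta N$, where $1/\delta$ is doubly exponential in $1/\ep$. We obtain $\delta=\ep^C$. In fact, all but $O(\log(1/\ep))$ dyadic scales carry almost as many patterns as in a random set. Both the count and the order of the number of exceptions are optimal. The same holds for all pairs of vector-valued polynomial maps that satisfy a separation condition. For corners along polynomial curves, this condition is also necessary for a polynomial bound.
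\end{abstract}

\maketitle

\section{Introduction}

The theorems of Roth \cite{Roth} and Szemer\'edi \cite{Sz} find arithmetic progressions in dense sets of integers, and Bergelson and Leibman \cite{BL} extended them to polynomial patterns. In Euclidean space, tiny copies of such patterns exist by the Lebesgue density theorem, so the question is how large a copy one can guarantee. Bourgain \cite{Bo} studied this for $x,x+t,x+t^2$. Bergelson, Host, McCutcheon and Parreau \cite{BHMP} treated all vector-valued polynomials in one variable that vanish at $0$. If the largest degree is $n$, then a set of density $\ep$ in $[0,N]^l$ contains the pattern with $t\ge\delta(\ep)N^{1/n}$. Their $\delta(\ep)$ is not explicit.

Explicit bounds were obtained for scalar polynomials in \cite{DGR}, \cite{CGL}, \cite{KMPW}, and for corners in \cite{CDR}, \cite{HL}; see also \cite{KMPWW}. For instance, the bound in \cite{CDR} is doubly exponential in $1/\ep$, and the bound in \cite{KMPW}, valid for large $N$, is exponential. In these works each shift moves along a line. He and Zhu went beyond this case. Let
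$$P_*(t)=(t_1^2+t_2^2,\ t_1^3+t_2^3).$$

\begin{thmA}[{\cite[Theorem 1]{HZ}}]
Let $0<\ep<\frac12$ and $N\ge1$. Every measurable $E\subset[0,N^2]\times[0,N^3]$ with $|E|>\ep N^5$ contains $x,\,x+t,\,x+P_*(t)$ with $t_1,t_2>\delta(\ep)N$, where $\delta(\ep)\gtrsim\exp(-\exp(c\ep^{-3}))$.
\end{thmA}

Our first result replaces this bound by a power of $\ep$. A \emph{dyadic number} is an integer power of $2$.

\begin{thm}\label{t1}
For each $\theta\in(0,1)$ there is $C$ with the following property. Let $0<\ep<\frac12$ and $N\ge1$, and let $E\subset[0,N^2]\times[0,N^3]$ be measurable with $|E|\ge\ep N^5$. Then
$$
\big|\{(x,t)\in\R^2\times[r,2r]^2:\ x,\ x+t,\ x+P_*(t)\in E\}\big|\ge(1-\theta)\,\ep^3N^5r^2
$$
for all but at most $C\log(1/\ep)$ dyadic numbers $r\le N$. In particular, Theorem~A holds with $\delta(\ep)=\ep^{C_0}$ for an absolute constant $C_0$. One may even require $t_1=t_2$.
\end{thm}

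Random sets show that $\ep^3$ is the right count. The set $[0,\ep N^2]\times[0,N^3]$ has no pattern with $t_1>\sqrt\ep N$, so $\log(1/\ep)$ is the right order for the number of exceptions. We do not determine the best $C_0$; the Appendix shows that $C_0\ge3/2$.

Theorem~\ref{t1} is a case of a recurrence theorem in which both shifts may be curved. Let $P,Q:\R^m\to\R^l$ be nonzero polynomial maps vanishing at $0$. We call them \emph{separated at $0$} if, for almost every $a\in\R^m$, no two nonzero polynomials of the form
$$s\mapsto\xi\cdot Q(sa),\qquad s\mapsto\eta\cdot P(sa)\qquad(\xi,\eta\in\R^l)$$
vanish to the same order at $s=0$. We call them \emph{separated at $\infty$} if, for almost every $a$, no two such polynomials have the same degree. Both conditions hold when no monomial of $P$ has the same total degree as a monomial of $Q$. Examples are $t$ and $P_*(t)$, or the curves $(t,t^4)$ and $(t^2,t^3)$.

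\begin{thm}\label{t2}
Let $P,Q$ be separated at $0$ (respectively, at $\infty$), and let $\theta\in(0,1)$. There is $C=C(P,Q,\theta)$ with the following property. For every jointly measurable, measure-preserving action $(\cT^v)_{v\in\R^l}$ on a probability space $(\mathcal X,\fm)$, and every $E$ with $\fm(E)=\ep>0$,
\begin{equation}\label{erec}
\int_{[1,2]^m}\fm\big(E\cap\cT^{-Q(rt)}E\cap\cT^{-P(rt)}E\big)\,dt\ge(1-\theta)\ep^3
\end{equation}
for all but at most $C\log(2/\ep)$ dyadic numbers $r\le1$ (respectively, $r\ge1$).
\end{thm}

In particular, the theorem of \cite{BHMP} holds with $\delta(\ep)=\ep^C$, $\ep<\frac12$, for every three-point pattern that is separated at both $0$ and $\infty$. For corners, the hypothesis cannot be weakened.

\begin{thm}\label{t3}
Let $Q:\R\to\R^{l_1}$ and $P:\R\to\R^{l_2}$ be nonzero polynomial curves vanishing at $0$. Consider the corners $(x,y),\,(x+Q(t),y),\,(x,y+P(t))$ in measurable sets $E\subset[0,1]^{l_1+l_2}$.

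{\rm(i)} If $(Q,0)$ and $(0,P)$ are separated at $0$, then for each $t_0>0$ there is $C$ such that every $E$ with $|E|\ge\ep$, $0<\ep<\frac12$, contains a corner with $\ep^C<t\le t_0$.

{\rm(ii)} Otherwise there are $t_0,c>0$ such that, for all small $\ep$, some $E$ with $|E|\ge\ep$ contains no corner with $\exp(-c\log^2(1/\ep))<t\le t_0$.
\end{thm}

The proofs rest on a strengthened smoothing inequality. Fix $n\ge2$ and $A\ge1$, and let $\|p\|$ be the largest modulus of a coefficient of a polynomial $p$. Polynomial curves $\beta:\R\to\R^{d_1}$ and $\gamma:\R\to\R^{d_2}$, with $d_1,d_2\ge1$, are \emph{admissible} if they vanish at $0$, have degree at most $n$ and coefficients bounded by $A$, and satisfy
\begin{equation}\label{eadm}
\|\xi\cdot\beta'+\eta\cdot\gamma'\|\ge A^{-1}(|\xi|+|\eta|)\qquad\text{for all }\xi,\eta.
\end{equation}
Put $d=d_1+d_2\le n$. For a probability density $\chi\in C_c^\infty((0,1))$, let
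$$
T(F,G)(x,y)=\int F(x+\beta(t),y)\,G(x,y+\gamma(t))\,\chi(t)\,dt.
$$
We measure a set $Z$ in a box $R=I\times J\subset\R^{d_1}\times\R^{d_2}$ in two ways:
\begin{align*}
\|Z\|_{\flat,R}&=\Big(\E_{x,x'\in I}\,\E_{y,y'\in J}\,\one_Z(x,y)\one_Z(x',y)\one_Z(x,y')\one_Z(x',y')\Big)^{1/4},\\
\|Z\|_{\sharp,R}&=\sup_{U\subset I,\,V\subset J}\frac{|Z\cap(U\times V)|}{|R|}\Big(\frac{|U||V|}{|R|}\Big)^{\tau-1}.
\end{align*}
Here $U,V$ are measurable sets of positive measure, and $\tau>0$ is small. We omit $R$ when $R=[0,1)^d$.

\begin{thm}\label{t4}
There are $c,\tau\in(0,\frac12)$, depending only on $n$ and $A$, with the following property. Let $(\beta,\gamma)$ be admissible, let $\la\ge2$ be dyadic, and let $|F|,|G|\le1$. Suppose that all functions $F(\cdot,y)$ and $G(x,\cdot)$ have Fourier support in $\{|\xi|\le2\la\}$, and that one of these two families has Fourier support in $\{|\xi|\ge\la/2\}$. Then there are $\Omega_\flat,\Omega_\sharp\subset[0,1)^d$ such that $|T(F,G)|\lesssim\la^{-c}$ on $[0,1)^d\setminus(\Omega_\flat\cup\Omega_\sharp)$, and
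\begin{equation}\label{ethin}
\|Z\|_*\lesssim\la^{-c}\max_R\|Z\|_{*,R}\qquad\text{for all }Z\subset\Omega_*,\quad *\in\{\flat,\sharp\}.
\end{equation}
The maximum is over dyadic cubes $R\subset[0,1)^d$ of side $\la^{-2}$.
\end{thm}

An ordinary smoothing inequality says only that $|\Omega_*|\lesssim\la^{-c}$. That is not enough for polynomial bounds, because $E$ may be far smaller than $\Omega_*$ and could lie in the exceptional set at every scale. In contrast, \eqref{ethin} can be iterated. It shows that the exceptional sets of $k$ well-spaced scales meet in a set of measure exponentially small in $k$.

Several ideas come from earlier work. The split into low and high frequencies is Bourgain's \cite{Bo}. We treat low frequencies by entropy, in the spirit of \cite{HoS}; see also the selection of scales in \cite{KOS}. The decomposition $T=T_\flat+T_\sharp$ and the passage to a sublevel set follow Christ, Durcik and Roos \cite{CDR}, as does \cite{HZ}. Our sublevel set estimate uses PET induction \cite{Be} and an additive form of the degree lowering of Peluse and Prendiville \cite{Pe}, \cite{PP}. He and Shao \cite{HS} apply these two methods to vector polynomials over finite fields. The quantity $\|\cdot\|_\sharp$ is related to the spread sets of \cite{KLM}, and its use here is modelled on parallel repetition \cite{Raz}.

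Section~\ref{s2} derives the applications from a multi-scale estimate. Section~\ref{s3} deduces that estimate from Theorem~\ref{t4}, and then splits $T$ into $T_\flat$ and $T_\sharp$. These two parts are estimated in Sections~\ref{s4} and~\ref{s5}. The Appendix contains the counterexamples.

\medskip
{\noindent\bf Notations.}
We write $e(s)=e^{2\pi is}$, and $\E$ denotes an average or an expectation. Sets and functions on Euclidean spaces are taken to be Borel. Implicit constants may depend on $n,A,\chi$, unless the dependence is displayed as in $O_n(\cdot)$. For a real polynomial $p$ of degree at most $n$ and an interval $I\subset[0,2]$, we use the standard bounds (see \cite{SW})
\begin{equation}\label{evdc}
\Big|\int_Ie(p(t))\,dt\Big|\lesssim\|p'\|^{-1/n},\qquad |\{t\in I:|p(t)|\le\delta\|p\|\}|\lesssim\delta^{1/n}.
\end{equation}
Let $\varphi$ be a real even Schwartz function with $\wh\varphi=1$ on $\{|\xi|\le1\}$ and $\wh\varphi=0$ on $\{|\xi|\ge2\}$. The operator $S_\la$ has multiplier $\wh\varphi(\xi/\la)$. It acts on $F$ in $x$ and on $G$ in $y$.

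Both $\|Z\|_{\flat,R}$ and $\|Z\|_{\sharp,R}$ lie between $|Z\cap R|/|R|$ and $1$. They are monotone and countably subadditive in $Z$. If $I$ and $J$ are each cut into congruent boxes, then
\begin{equation}\label{emono}
\|Z\|_{*,I\times J}\le\max_{I',J'}\|Z\|_{*,I'\times J'},
\end{equation}
where $I',J'$ run over the pieces. For $\flat$ these facts follow from the Gowers--Cauchy--Schwarz inequality. For $\sharp$ they follow from the definition and Jensen's inequality.

\section{Proof of the applications}\label{s2}

\subsection{A recurrence theorem}
Let $D_1,D_2\subset\{1,\dots,n\}$ be disjoint and nonempty. Index the coordinates of $x$ by $D_1$ and those of $y$ by $D_2$. Let $\delta_j$ multiply the coordinate of index $i$ by $2^{-ij}$. Let $\cJ$ be a finite set of nonnegative integers. For each $j\in\cJ$ take an admissible pair $(\beta_j,\gamma_j)$, and put
$$
T_j(F,G)(x,y)=\int F(x+\delta_j\beta_j(t),y)\,G(x,y+\delta_j\gamma_j(t))\,\chi(t)\,dt.
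$$

\begin{prop}\label{pmodel}
Let $\theta\le\frac18$ be dyadic, and let $\chi$ be supported in $(0,\theta/(nA))$. There is $C=C(n,A,\theta,\chi)$ such that, if $E\subset[0,1)^d$, $|E|=\ep>0$ and $\#\cJ\ge C\log(2/\ep)$, then
$$
\E_{j\in\cJ}\int_ET_j(\one_E,\one_E)\ge(1-O_n(\theta))\,\ep^3.
$$
\end{prop}

This is proved in Section~\ref{s3}.

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $n\ge2$ bound the degrees, and let $\theta$ be small and dyadic. Choose $a$ uniformly in $[1,2/(1+\theta)]^m$. For almost every $a$, row reduction gives
$$
Q(sa)=\sum_{i\in D_1}\phi_i(s)v_i,\qquad P(sa)=\sum_{i\in D_2}\phi_i(s)v_i.
$$
Here $D_1,D_2$ are disjoint and nonempty, $v_i\in\R^l$, $\phi_i(0)=0$, and $\phi_i(s)$ is $s^i$ plus terms of higher (respectively, lower) degree. For $r\le1$ (respectively, $r\ge1$), consider
$$
\beta^r(t)=(r^{-i}\phi_i(rt))_{i\in D_1},\qquad\gamma^r(t)=(r^{-i}\phi_i(rt))_{i\in D_2}.
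$$
Their joint coefficient matrix is bounded uniformly in $r$ and has a unitriangular $d\times d$ submatrix. So they are admissible with a constant $A(a)$ independent of $r$. Fix $A$ such that $A(a)\le A$ with probability at least $1-\theta$. Then fix a dyadic $t_*<\theta/(2nA)$ and a density $\chi$ supported in $[t_*,(1+\theta)t_*]$.

Take a finite set of at least $C\log(2/\ep)$ of the permitted numbers $r$. In the case of separation at $0$ we may assume that all are at most $t_*$. It suffices to show that the left side of \eqref{erec} has average at least $(1-O_{m,n}(\theta))\ep^3$ over this set. Indeed, after renaming $\theta$, the set then cannot consist of exceptions.

Write the numbers $r/t_*$ as $r_j=2^{-j}r_0$, $j\in\cJ$, where $r_0$ is the largest. Fix $a$ with $A(a)\le A$. Let $(\beta_j,\gamma_j)=(\beta^{r_j},\gamma^{r_j})$, and for $\omega\in\mathcal X$ put
$$
E_\omega=\{z\in[0,1)^d:\ \cT^{\sum_iz_ir_0^iv_i}\omega\in E\}.
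$$
Then $\int|E_\omega|\,d\fm=\ep$. Since $\cT$ preserves $\fm$,
$$
\int\fm\big(E\cap\cT^{-Q(r_jta)}E\cap\cT^{-P(r_jta)}E\big)\chi(t)\,dt\ge\int_{\mathcal X}\int_{E_\omega}T_j(\one_{E_\omega},\one_{E_\omega})\,d\fm(\omega).
$$
If $C$ is large, Proposition~\ref{pmodel} applies whenever $|E_\omega|\ge\theta\ep$. So the average of the right side over $j$ is at least
$$
(1-O_n(\theta))\Big(\int|E_\omega|^3\,d\fm-\theta^3\ep^3\Big)\ge(1-O_n(\theta))\ep^3.
$$
Finally, if $t$ has density $\chi$, then $ta/t_*$ lies in $[1,2]^m$ and has density at most $\big(\frac{1+\theta}{1-\theta}\big)^m$. Averaging over $a$ finishes the proof.
\end{proof}

\subsection{A Roth theorem}

\begin{proof}[Proof of Theorem~\ref{t1}]
We may assume that $|E|=\ep N^5$. Let $\R^2$ act by translations on the torus with periods $(1+\theta)N^2$ and $(1+\theta)N^3$, in which $E$ has density $\ep(1+\theta)^{-2}$. Let $r\le\theta N/16$ and $t\in[r,2r]^2$. Then $t$ and $P_*(t)$ lie in $(0,\theta N^2)\times(0,\theta N^3)$, so a pattern in the torus is a pattern in $E$. The maps $t$ and $P_*(t)$ are separated at $0$ and at $\infty$. By Theorem~\ref{t2}, the count is at least $(1-\theta)(1+\theta)^{-4}\ep^3N^5r^2$ with $O_\theta(\log(1/\ep))$ exceptions. Renaming $\theta$ gives the first assertion.

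Take $\theta=\frac12$. One of the $\lfloor C\log(1/\ep)\rfloor+1$ largest dyadic numbers $r\le N$ is not an exception, and it satisfies $r>\ep^{C_0}N$. To get $t_1=t_2$, use the curves $(s,s)$ and $(2s^2,2s^3)$ instead.
\end{proof}

The same argument on $\R^l/2N\Z^l$, with $r$ at most a small multiple of $N^{1/n}$, gives the quantitative form of \cite{BHMP} stated after Theorem~\ref{t2}. With $N=1$ it gives Theorem~\ref{t3}(i).

\section{Main reductions}\label{s3}

We first prove Proposition~\ref{pmodel}, assuming Theorem~\ref{t4}. A \emph{box of level $j$} is the image under $\delta_j$ of a half-open unit lattice cube. Let $\E_j^1$ denote averaging in $x$ over boxes of level $j$ with $y$ fixed. Define $\E_j^2$ in the same way, with $x$ and $y$ exchanged. The natural affine map from a box of level $j$ onto $[0,1)^d$ turns $T_j$ into $T$ and level $j+i$ into level $i$. We call this \emph{rescaling}. Put
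$$
\kappa=c/4,\qquad d\mu=\ep^{-1}\one_E\,dz,\qquad K=\log(2/\ep).
$$

\subsection{High frequencies}
Suppose that, for each $j\in\cJ$, we have bounded functions $F_j,G_j\ge0$ with
\begin{equation}\label{ereg}
\E^1_{j+i}F_j\le2^{\kappa i},\qquad\E^2_{j+i}G_j\le2^{\kappa i}\qquad(i\ge0).
\end{equation}
Let $T_j^{\rm low}$ be the function that rescales to $T(S_{\la_0}F,S_{\la_0}G)$, where $F,G$ are the rescalings of $F_j,G_j$. Put
$$
\Omega^j=\{z\in[0,1)^d:\ |T_j(F_j,G_j)(z)-T_j^{\rm low}(z)|>\theta\}.
$$

\begin{lm}\label{lhigh}
Let $\ell$ be an integer with $2^{-\kappa\ell}\le\theta$. If the dyadic number $\la_0$ is large in terms of $n,A,\chi,\theta,\ell$, then
$$\sum_{j\in\cJ}\mu(\Omega^j)\le2\ell\log_2(1/\ep)+4\theta\,\#\cJ.$$
\end{lm}

\begin{proof}
Rescale a box of level $j$. Boxes of level $\log_2\la$ have diameter $O(1/\la)$, so \eqref{ereg} gives $|S_\la F|,|S_\la G|\lesssim\la^\kappa$. In $L^1([0,1)^d)$,
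\begin{multline*}
T(F,G)-T(S_{\la_0}F,S_{\la_0}G)\\
=\sum_{\la>\la_0}\Big(T\big((S_\la-S_{\la/2})F,S_\la G\big)+T\big(S_{\la/2}F,(S_\la-S_{\la/2})G\big)\Big),
\end{multline*}
where $\la$ is dyadic. Apply Theorem~\ref{t4} to each term. Off all the exceptional sets, the sum is $O(\sum_{\la>\la_0}\la^{2\kappa-c})$, which is at most $\theta$. Let $\Omega_*^j$ be the union of the exceptional sets of type $*$, over all terms and all boxes of level $j$. Then $\Omega^j\subset\Omega^j_\flat\cup\Omega^j_\sharp$ up to a null set.

Fix $*$, and let $j_1<\dots<j_k$ be elements of $\cJ$ with gaps at least $\ell$. We claim that
\begin{equation}\label{eld}
|Z|\le2^{-\kappa\ell k},\qquad\text{where }Z=\Omega_*^{j_1}\cap\dots\cap\Omega_*^{j_k}.
\end{equation}
Let $m_j$ be the maximum of $\|Z\|_{*,R}$ over boxes $R$ of level $j$. By \eqref{emono}, $|Z|\le m_0\le m_1\le\dots\le1$. A dyadic cube of side $\la^{-2}$ is a union of boxes of level $2\log_2\la$. So \eqref{ethin}, \eqref{emono} and subadditivity give
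$$
m_{j_h}\le C'\sum_{\la>\la_0}\la^{-c}\,m_{j_h+2\log_2\la}\qquad(1\le h\le k).
$$
We show by downward induction that $m_{j_h}\le b_h:=2^{-\kappa\ell(k-h+1)}$. For $i\ge1$, let $h'=h+\lceil i/\ell\rceil$. If $h'\le k$, then $m_{j_h+i}\le m_{j_{h'}}\le b_{h'}$. If $h'>k$, then $m_{j_h+i}\le1\le b_{h'}$. In both cases $m_{j_h+i}\le2^{\kappa(i+\ell)}b_h$. Hence
$$m_{j_h}\le C'2^{\kappa\ell}b_h\sum_{\la>\la_0}\la^{2\kappa-c}\le b_h$$
for large $\la_0$. This proves \eqref{eld}.

Let $\cJ'$ be the part of $\cJ$ in one residue class modulo $\ell$, and let $g=\sum_{j\in\cJ'}\one_{\Omega_*^j}$. Expanding $2^g=\prod_j(1+\one_{\Omega^j_*})$ and using \eqref{eld}, we get $\int_{[0,1)^d}2^g\le(1+\theta)^{\#\cJ'}$. By Jensen's inequality,
$$
\int g\,d\mu\le\log_2\int2^g\,d\mu\le\log_2(1/\ep)+2\theta\,\#\cJ'.
$$
Now sum over the $\ell$ classes and the two values of $*$.
\end{proof}

\subsection{Low frequencies}
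Let $f=\one_E$ and $f_j^\alpha=\E_j^\alpha f$. In the next lemma $\alpha\in\{1,2\}$ is fixed and omitted.

\begin{lm}\label{lent}
There are bounded functions $F_j$, $j\in\cJ$, vanishing off $E$, such that $0\le F_j\le1/f_j$ on $E$ and $\E_{j+i}F_j\le2^{\kappa i}$ for all $i\ge0$, and such that for every $i_0\ge1$,
$$
\sum_{j\in\cJ}\Big(\ep^{-1}\|f_{j+i_0}-f_j\|_1+\int\E_j\big|\E_{j+i_0}F_j-1\big|\,d\mu\Big)\lesssim K+\sqrt{i_0K\,\#\cJ}.
$$
\end{lm}

\begin{proof}
The numbers $h_j=\int\log f_j\,d\mu$ increase with $j$ and lie in $[\log\ep,0]$. Also
\begin{equation}\label{einv}
\int\frac{d\mu}{f_j}\le\frac1\ep,\qquad\int\frac{f_j}{f_{j+1}}\,d\mu\le1.
\end{equation}
Pinsker's inequality gives $\ep^{-1}\|f_{j+i_0}-f_j\|_1\le\sqrt{2(h_{j+i_0}-h_j)}$. The sum of these terms over $\cJ$ is at most $\sqrt{2i_0K\#\cJ}$.

Let $\Phi(v)=\log v-1+1/v\ge0$. By \eqref{einv}, $\int\Phi(f_{j+1}/f_j)\,d\mu\le h_{j+1}-h_j$. Put
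$$g_j=\big(\log_2(f_{j+1}/f_j)-\kappa/2\big)_+\lesssim\Phi(f_{j+1}/f_j).$$
Then $\sum_{j\ge0}\int g_j\,d\mu\lesssim K$. If $f_{j+i}(z)>2^{\kappa i}f_j(z)$, then $g_j(z)+\dots+g_{j+i-1}(z)>\kappa i/2$. Choosing disjoint intervals $[j,j+i)$ greedily, we see that at most $\frac2\kappa\sum_jg_j(z)$ indices $j$ admit such an $i$. Together with \eqref{einv}, this shows that the sets
$$
E_j=\{z\in E:\ f_j\ge\ep/\#\cJ,\ \ f_{j+i}\le2^{\kappa i}f_j\text{ for all }i\ge1\}
$$
satisfy $\sum_{j\in\cJ}\mu(E\setminus E_j)\lesssim K$.

Take $F_j=\one_{E_j}/f_j$. On an atom of $\E_{j+i}$, either $F_j=0$ or $f_{j+i}\le2^{\kappa i}f_j$. So $\E_{j+i}F_j\le2^{\kappa i}$. Finally,
\begin{align*}
\int\E_j|\E_{j+i_0}F_j-1|\,d\mu&=\ep^{-1}\|\E_{j+i_0}\one_{E_j}-f_j\|_1\\
&\le\mu(E\setminus E_j)+\ep^{-1}\|f_{j+i_0}-f_j\|_1.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pmodel}]
Let $F_j$ and $G_j$ be given by Lemma~\ref{lent} with $\alpha=1$ and $\alpha=2$. We choose $\ell$ as in Lemma~\ref{lhigh}, then $\la_0$ large, then $i_0$ large with $2^{-i_0}\le\theta$, then $\varepsilon_0$ small, and finally $C$. Let $\mathcal G_j$ be the set of $z\in E\setminus\Omega^j$ with these two properties:
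\begin{enumerate}
\item[(a)] after rescaling its box of level $j$, the point $z$ lies in $[2\theta,1-2\theta)^d$;
\item[(b)] $\E^1_j|\E^1_{j+i_0}F_j-1|$ and $\E^2_j|\E^2_{j+i_0}G_j-1|$ are at most $\varepsilon_0$ at $z$.
\end{enumerate}
The set where (a) fails in the variable $x$ is a union of atoms of $\E^1_{j+i_0}$. Its $\mu$-measure is therefore at most $4d_1\theta+\ep^{-1}\|f^1_{j+i_0}-f^1_j\|_1$. The same applies to $y$. By Lemmas~\ref{lhigh} and~\ref{lent} and Markov's inequality, if $C$ is large then
\begin{equation}\label{egood}
\E_{j\in\cJ}\,\mu(\mathcal G_j)\ge1-O_n(\theta).
\end{equation}

Fix a point of $\mathcal G_j$, and let it rescale to $(x,y)$. For $t$ in the support of $\chi$, the point $X=x+\beta_j(t)$ lies in $[\theta,1-\theta]^{d_1}$. Write
$$
S_{\la_0}F-1=S_{\la_0}(F-\E^1_{i_0}F)+S_{\la_0}(\E^1_{i_0}F-1).
$$
The function $F(\cdot,y)$ has integral at most $1$ on each unit lattice cube. So the first term is $O_{\la_0}(2^{-i_0})$. In the second term at $(X,y)$, the cube $[0,1)^{d_1}$ contributes $O(\la_0^{d_1}\varepsilon_0)$ by (b), and its complement contributes $O_\theta(\la_0^{-1})$. With our choices, $S_{\la_0}F(X,y)\ge1-\theta$. The same argument applies to $G$. Thus $T_j^{\rm low}\ge(1-\theta)^2$, and so $T_j(F_j,G_j)\ge1-3\theta$ on $\mathcal G_j$.

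All three points of the pattern lie in the same box of level $j$. Hence $T_j(f,f)\ge(1-3\theta)f_j^1f_j^2$ on $\mathcal G_j$. By H\"older's inequality and \eqref{einv},
$$\mu(\mathcal G_j)^3\le\ep^{-2}\int_{\mathcal G_j}f_j^1f_j^2\,d\mu.$$
Therefore $\int_ET_j(f,f)\ge(1-3\theta)\ep^3\mu(\mathcal G_j)^3$. We conclude by \eqref{egood} and convexity.
\end{proof}

\subsection{A structural decomposition}\label{sdec}
It remains to prove Theorem~\ref{t4}. We may assume that $\la$ is large. By symmetry, we may also assume that $F$ is the function with Fourier support in $\{|\xi|\ge\la/2\}$. Let $c_0\in(0,\frac12]$ be the constant in Theorem~\ref{tsub} below, and set
\begin{gather*}
L=\la^{1/(3n+2)},\qquad S=L/\la,\qquad\rho=L^{-3n},\\
\varsigma=L^{-c_0/20},\qquad\tau=\frac{c_0}{20n}.
\end{gather*}
Note that $S/\rho=1/L$. Define $\sigma_1,\sigma_2$ by $\sigma_2=\sigma_1^{8n^2}$ and $\sigma_1\sigma_2=\varsigma$.

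Take a real $\psi\in C_c^\infty((-1,1)^{d_1})$ with $\sum_{p\in\Z^{d_1}}\psi(\cdot-p)^2=1$, and let $\psi_p(X)=\psi(X/S-p)$. Expand $\psi_pF(\cdot,y)$ in a Fourier series on $Sp+(-S,S)^{d_1}$. This gives
$$
F(X,y)=\sum_p\psi_p(X)\sum_{\xi\in(2S)^{-1}\Z^{d_1}}c_{p,\xi}(y)\,e(\xi\cdot X),\qquad\sum_\xi|c_{p,\xi}(y)|^2\le1.
$$
Call $\xi$ \emph{heavy} for $(p,y)$ if $|c_{p,\xi}(y)|\ge\sigma_1$. Let $F_\sharp$ be the sum of the heavy terms, and let $F_\flat=F-F_\sharp$. Decompose $G=G_\sharp+G_\flat$ in the same way in the variable $y$, with threshold $\sigma_2$.

Suppose that $\xi$ is at distance at least $\la/4$ from the Fourier support of $F(\cdot,y)$. Then $\psi_p$ may be replaced by $\psi_p-S_{\la/16}\psi_p$ in the integral defining $c_{p,\xi}(y)$, so $|c_{p,\xi}(y)|\lesssim1/L$. Hence the heavy frequencies $\xi$ of $F$ and $\eta$ of $G$ satisfy
\begin{equation}\label{eheavy}
\la/4\le|\xi|\le3\la,\qquad|\eta|\le3\la.
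\end{equation}
For each $(p,y)$ there are at most $\sigma_1^{-2}$ heavy frequencies, and the moduli of their coefficients sum to at most $\sigma_1^{-1}$. With Bernstein's inequality, this gives
\begin{equation}\label{elip}
|F_*|+\la^{-1}|\nabla_xF_*|\lesssim\sigma_1^{-1},\qquad|G_*|+\la^{-1}|\nabla_yG_*|\lesssim\sigma_2^{-1}\qquad(*\in\{\flat,\sharp\}).
\end{equation}
We now write $T(F,G)=T_\flat+T_\sharp$, where
$$
T_\flat=T(F_\flat,G)+T(F_\sharp,G_\flat),\qquad T_\sharp=T(F_\sharp,G_\sharp).
$$
In the next two sections we find a set $\Omega_*$ that satisfies \eqref{ethin} and off which $|T_*|\lesssim\la^{-c}$. This will prove Theorem~\ref{t4}. From now on, a \emph{cell} is a dyadic cube of side $\la^{-2}$ in $[0,1)^{d_1}$ or $[0,1)^{d_2}$.

\section{Estimate for $T_\flat$}\label{s4}

Let $Z\subset[0,1)^d$ have positive measure. Let $\nu$ be the probability measure on quadruples $(x,x',y,y')$ with density
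$$\|Z\|_\flat^{-4}\,\one_Z(x,y)\one_Z(x',y)\one_Z(x,y')\one_Z(x',y').$$
Given $(y,y')$, the variables $x,x'$ are independent with a common density $a$. Given $(x,x')$, the variables $y,y'$ are independent with a common density $b$. Put
$$B=\max_R\|Z\|_{\flat,R}^4\big/\|Z\|_\flat^4\ge1,$$
where $R$ runs over products of two cells. By the Gowers--Cauchy--Schwarz inequality,
\begin{equation}\label{efrost}
\E_\nu\Theta\le B\int\Theta\qquad\text{if $\Theta\ge0$ is constant on products of four cells.}
\end{equation}

Fix a real even $\zeta\in C_c^\infty(\R^{d_1})$ with $\|\zeta\|_2=1$, and let $\zeta_X(X')=\rho^{-d_1/2}\zeta((X'-X)/\rho)$. For a bounded function $F$, put $F_{X,y}=\zeta_XF(\cdot,y)$ and
$$
[F]=\sup_{X,y}\iint\frac{|\wh{F_{X,y}}(\xi)|^2\,|\wh{F_{X,y}}(\xi')|^2}{(1+S|\xi-\xi'|)^{1/n}}\,d\xi\,d\xi'.
$$
Define $[G]$ in the same way, with $x$ and $y$ exchanged. In the next lemma $F$ and $G$ are general functions.

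\begin{lm}\label{lflat}
Let $M\ge1$. If $|F|+\la^{-1}|\nabla_xF|\lesssim M$ and $|G|+\la^{-1}|\nabla_yG|\lesssim1$, then
$$
\E_\nu|T(F,G)(x,y)|\lesssim B^{1/2}\big([F]^{1/4}+ML^{-1/2}\big).
$$
The same holds with the roles of the two functions exchanged.
\end{lm}

\begin{proof}
\emph{Step 1: removing $G$.} Let $t_0$ have density $\chi$. Let $t$ be uniform in $[t_0,t_0+L^{-2}]$, and let $s,s'$ be independent and uniform in $[0,S]$. Let $w$ have the uniform density $\omega$ on $[0,\la^{-2}]^{d_2}$. Put $u=\beta'(t_0)$ and $v=\gamma'(t_0)$. Since $\la SL^{-2}=1/L$, translation of the variable in $T$ and Taylor's formula give
$$
T(F,G)(x,y)=\E_{t_0,t,s,w}\,F(x+\beta(t)+su,y)\,G(x,y+\gamma(t)+sv+w)+O(M/L).
$$
Choose $H(x,y)$ with $|H|=1$ and $HT(F,G)=|T(F,G)|$. Condition on $(x,x')$ and substitute $Y=y+sv+w$. Up to $O(M/L)$, the quantity $\E_\nu|T(F,G)|$ equals
$$
\E_{t_0,t}\E_{x,x'}\int G(x,Y+\gamma(t))\,\E_s\int\omega(Y-y-sv)\,b(y)H(x,y)F(x+\beta(t)+su,y)\,dy\,dY.
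$$
Here $Y$ ranges over a bounded set. The Cauchy--Schwarz inequality yields
\begin{equation}\label{estep1}
\big(\E_\nu|T(F,G)|\big)^2\lesssim M^2L^{-2}+\E_{t_0,s,s'}\E_\nu\big[k\,|\Phi(x)|\big],
\end{equation}
where
\begin{gather*}
k=\int\omega(Y-y-sv)\,\omega(Y-y'-s'v)\,dY,\\
\Phi(x)=\E_t\,U(x+\beta(t)),\qquad U(X)=F(X+su,y)\,\overline{F(X+s'u,y')}.
\end{gather*}

\emph{Step 2: fixing $y$ and $y'$.} Let $\bar a$ be the function obtained by averaging $a$ over cells. Given $(y,y')$, the number $\|\bar a\|_2^2$ is $\la^{2d_1}$ times the probability that $x$ and $x'$ lie in the same cell. Also, $k$ is majorized by a function of $(y,y')$ that is constant on products of cells and has integral $O(1)$. So \eqref{efrost} gives
\begin{equation}\label{ek}
\E_\nu k\lesssim B,\qquad\E_\nu\big[k\|\bar a\|_2^2\big]\lesssim B.
\end{equation}
The function $\Phi$ is $O(M^2\la)$-Lipschitz. Hence $\int a|\Phi|\le\|\bar a\|_2\|\Phi\|_2+O(M^2/\la)$, with norms taken on $[0,1)^{d_1}$. By \eqref{ek},
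\begin{equation}\label{estep2}
\E_{t_0,s,s'}\E_\nu\big[k|\Phi(x)|\big]\lesssim B^{1/2}\big(\E_{t_0,s,s'}\E_\nu\big[k\|\Phi\|_2^2\big]\big)^{1/2}+BM^2/\la.
\end{equation}

Only the values of $U$ on a fixed ball matter. By \eqref{eadm} and \eqref{evdc}, the map $U\mapsto\Phi$ has multiplier $O(L^2|\xi|^{-1/n})$. So replacing $U$ by $\zeta_0^2*U$ changes $\Phi$ by $O(M^2L^2\rho^{1/n})=O(M^2/L)$ in $L^2$. Next, since $S/\rho=1/L$, Plancherel's theorem gives
$$
\zeta_0^2*U(X)=\Lambda(X)+O(M^2/L),\qquad\Lambda(X)=\int e((s-s')u\cdot\xi)\,\wh{F_{X,y}}(\xi)\,\overline{\wh{F_{X,y'}}(\xi)}\,d\xi.
$$
Therefore
\begin{equation}\label{ePhi}
\|\Phi\|_2^2\lesssim\int_{|X|\lesssim1}|\Lambda(X)|^2\,dX+M^4L^{-2}.
\end{equation}

\emph{Step 3: fixing $x$ and $x'$.} Fix $X$, and let $V(y)=\wh{F_{X,y}}(\xi)\overline{\wh{F_{X,y}}(\xi')}$. Then
$$|\Lambda(X)|^2=\iint e((s-s')u\cdot(\xi-\xi'))\,V(y)\overline{V(y')}\,d\xi\,d\xi'.$$
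Multiply by $k$, and average over $s,s',y,y'$ with $(x,x')$ given. The contribution of $(\xi,\xi')$ is
\begin{multline*}
\int\Big|\E_s\,e(su\cdot(\xi-\xi'))\,(\omega*(bV))(Y-sv)\Big|^2dY\\
=\int\big|\wh{\omega*(bV)}(\eta)\big|^2\,\Big|\E_s\,e\big(s(u\cdot(\xi-\xi')-v\cdot\eta)\big)\Big|^2d\eta.
\end{multline*}
Recall that $u=\beta'(t_0)$ and $v=\gamma'(t_0)$. By \eqref{eadm} and \eqref{evdc}, the average of the last factor over $t_0$ is $O((1+S|\xi-\xi'|)^{-1/n})$, uniformly in $\eta$. Moreover,
$$|\omega*(bV)|^2\le(\omega*b)\cdot\big(\omega*(b|V|^2)\big).$$
Integrating in $(\xi,\xi')$, we obtain the bound $O([F]\,\|\omega*b\|_2^2)$. The expectation of $\|\omega*b\|_2^2$ is $\E_\nu k$ with $s=s'$, which is $O(B)$. Thus $\E_{t_0,s,s'}\E_\nu[k|\Lambda(X)|^2]\lesssim B[F]$.

Combining this with \eqref{estep1}--\eqref{ePhi} gives $(\E_\nu|T(F,G)|)^2\lesssim B([F]^{1/2}+M^2/L)$.
\end{proof}

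We return to the functions of Section~\ref{sdec}.

\begin{lm}\label{lbr}
We have $[F_\flat]\lesssim\sigma_1^{1/n^2}$ and $[G_\flat]\lesssim\sigma_2^{1/n^2}$.
\end{lm}

\begin{proof}
Let $g=\zeta_XF_\flat(\cdot,y)$. Parseval's identity for each $p$ gives $\|g\|_2\lesssim1$. Fix $h\in C_c^\infty$ with $|\wh h|\ge1$ on the unit ball, and let $h_S=S^{-d_1}h(\cdot/S)$. For any $\xi_0$, the function $h_S*(e(-\xi_0\cdot)g)$ is supported in a ball of radius $O(\rho)$. At each point it involves $O(1)$ indices $p$. All coefficients of $F_\flat$ are at most $\sigma_1$ in modulus, so integration by parts bounds this function by
$$
O\Big(\rho^{-d_1/2}\sigma_1\sum_{\xi\in(2S)^{-1}\Z^{d_1}}(1+S|\xi-\xi_0|)^{-d_1-1}\Big)=O(\rho^{-d_1/2}\sigma_1).
$$
Hence $|\wh g|^2$ has integral $O(\sigma_1^2)$ on every ball of radius $1/S$. Split the integral defining $[F_\flat]$ at $S|\xi-\xi'|=\sigma_1^{-1/n}$. This gives $[F_\flat]\lesssim\sigma_1^{2-d_1/n}+\sigma_1^{1/n^2}$. The proof for $G_\flat$ is the same.
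\end{proof}

By \eqref{elip} and Lemmas~\ref{lflat} and~\ref{lbr},
$$
\E_\nu|T_\flat|\lesssim B^{1/2}\big(\sigma_1^{1/(4n^2)}+\sigma_1^{-1}\sigma_2^{1/(4n^2)}+\varsigma^{-1}L^{-1/2}\big)\lesssim B^{1/2}\sigma_1^{1/(4n^2)}.
$$
Let $\Omega_\flat=\{z\in[0,1)^d:|T_\flat(z)|>\sigma_1^{1/(8n^2)}\}$. If $Z\subset\Omega_\flat$ has positive measure, the last estimate forces $B\gtrsim\sigma_1^{-1/(4n^2)}$. This is \eqref{ethin} for $*=\flat$.

\section{Estimate for $T_\sharp$}\label{s5}

The estimate for $T_\sharp$ depends on the following sublevel set bound.

\begin{thm}\label{tsub}
There is $c_0=c_0(n,A)\in(0,\frac12]$ with the following property. Let $(\beta,\gamma)$ be admissible, and let $\xi:\R^d\to\R^{d_1}$ and $\eta:\R^d\to\R^{d_2}$ be measurable with $|\xi|\ge\frac14$. Then, for $\varepsilon>0$, the set of $(x,y,t)\in[0,1]^{d+1}$ with
$$
\big|\xi(x+\beta(t),y)\cdot\beta'(t)+\eta(x,y+\gamma(t))\cdot\gamma'(t)\big|\le\varepsilon
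$$
has measure $O(\varepsilon^{2c_0})$.
\end{thm}

\subsection{The exceptional set}
Let $[x]$ and $[y]$ be the centers of the cells containing $x$ and $y$. For a large constant $C_1$, let $\Xi(X,y)$ be the set of frequencies of $F$ that are heavy for some $(p,y)$ with $|Sp-X|\le C_1S$. Define $\Xi'(x,Y)$ similarly for $G$. These sets have $O(\sigma_1^{-2})$ and $O(\sigma_2^{-2})$ elements. Let $W_t(x,y)$ be the number of pairs
$$(\xi,\eta)\in\Xi([x]+\beta(t),y)\times\Xi'(x,[y]+\gamma(t))$$
that satisfy
\begin{equation}\label{eres}
|\xi\cdot\beta'(t)+\eta\cdot\gamma'(t)|\le\la L^{-1/2}.
\end{equation}
Put $W=\int_0^1W_t\,dt$.

In the integral defining $T_\sharp$, replace $t$ by $t+s$, and average over $s$ with a smooth density adapted to $[0,S]$. Expand $F_\sharp$ and $G_\sharp$. In each term the amplitude is smooth in $s$ at scale $S$, and the phase is linear in $s$ up to $O(\la S^2)$. So, apart from the two coefficients, the integral in $s$ is
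$$O\big(\la S^2+(1+S|\xi\cdot\beta'(t)+\eta\cdot\gamma'(t)|)^{-1}\big).$$
This is $O(L^{-1/2})$ unless \eqref{eres} holds. Hence $|T_\sharp|\lesssim\varsigma^{-1}L^{-1/2}+W$. Define
$$\Omega_\sharp=\{z\in[0,1)^d:W(z)>\varsigma\}.$$
Then $|T_\sharp|\lesssim\varsigma$ off $\Omega_\sharp$.

We first show that, for any choice of one point $x_I$ in each cell $I$ and one point $y_J$ in each cell $J$,
\begin{equation}\label{etrans}
\E_{I,J}\,W(x_I,y_J)\lesssim\varsigma^{-2}L^{-c_0}=\varsigma^{18}.
\end{equation}
Let $\Xi_+$ and $\Xi'_+$ be defined with $2C_1$ in place of $C_1$. For $x\in I$ we have $\Xi([x_I]+\beta(t),y_J)\subset\Xi_+(x+\beta(t),y_J)$, and similarly for $\Xi'$. For $y\in J$, list the elements of $\Xi_+(X,y_J)$ as $O(\sigma_1^{-2})$ measurable functions of $(X,y)$, padding the list with a fixed vector of length $\la$. For $x\in I$, list the elements of $\Xi'_+(x_I,Y)$ as $O(\sigma_2^{-2})$ functions of $(x,Y)$. Divide these functions by $\la$. By \eqref{eheavy}, Theorem~\ref{tsub} applies to each pair with $\varepsilon=L^{-1/2}$. This proves \eqref{etrans}.

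Now let $Z\subset\Omega_\sharp$, and put $m=\max_{I,J}\|Z\|_{\sharp,I\times J}$. Take sets $U\subset[0,1)^{d_1}$ and $V\subset[0,1)^{d_2}$, with densities $u_I$ and $v_J$ in the cells. The cells with $u_I>|U|/\varsigma$ contribute to $|Z\cap(U\times V)|$ at most
$$
m\,\E_I\big[u_I^{1-\tau}\one_{u_I>|U|/\varsigma}\big]\,\E_J\big[v_J^{1-\tau}\big]\le m\,\varsigma^\tau(|U||V|)^{1-\tau}.
$$
The same holds for the cells with $v_J>|V|/\varsigma$. Let $U',V'$ be the parts of $U,V$ in the remaining cells. Choose the points $x_I\in U\cap I$ and $y_J\in V\cap J$ independently and uniformly, and arbitrarily when these sets are null. Then \eqref{etrans} gives
$$
\int_{U'\times V'}W\lesssim\varsigma^{-2}|U||V|\,\varsigma^{18}.
$$

For fixed $I,J,t$, the restriction of $W_t$ to $I\times J$ is a sum of indicators of product sets, one for each pair $(\xi,\eta)$. By \eqref{eheavy} there are $O(L^n)$ pairs. Apply the definition of $m$ to each product set, and then use the concavity of $r\mapsto r^{1-\tau}$ in the pairs and in $(I,J,t)$. Since $L^{n\tau}=\varsigma^{-1}$, we get
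$$
\varsigma\,|Z\cap(U'\times V')|\le\int_{Z\cap(U'\times V')}W\lesssim mL^{n\tau}\Big(\int_{U'\times V'}W\Big)^{1-\tau}\lesssim m\,\varsigma^{7}(|U||V|)^{1-\tau}.
$$
Altogether $\|Z\|_\sharp\lesssim\varsigma^\tau m$, which is \eqref{ethin} for $*=\sharp$. Only Theorem~\ref{tsub} remains to be proved.

\subsection{The sublevel set estimate}
Fix $0<\sigma\le\frac12$ and $\varepsilon>0$. Call a set \emph{large} if it lies in a ball $B(0,O(1))$ and has measure at least $\sigma^{O(1)}$. Write $a\approx b$ if $|a-b|\le\sigma^{-O(1)}\varepsilon$. For polynomials this refers to all coefficients. The implicit constants in a conclusion depend only on $n$, $A$ and the constants in the hypotheses. We use three facts.
\begin{enumerate}
\item[(F1)] A bounded subset of a product is large if and only if a large set of its fibers are large.
\item[(F2)] Let $b$ be a polynomial curve with bounded degree and coefficients. If $Z$ is large, so is the set of $(w,t,s)$ such that $Z$ contains both $(w,t)$ and $(w+b(t)-b(t+s),t+s)$. This is the Cauchy--Schwarz inequality in the coordinates $(w+b(t),t)$. Extra parameters are allowed.
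\item[(F3)] A polynomial in $t$ of bounded degree that is $\approx0$ on a large set has coefficients $\approx0$. A fixed nonzero polynomial in several variables has modulus at least $\sigma^{O(1)}$ on a large subset of any large set.
\end{enumerate}

Let $\cW_1=\{\xi\cdot\beta'\}$ and $\cW_2=\{\eta\cdot\gamma'\}$. These are spaces of polynomials of degree less than $n$. Let $\Gamma_k(t)=(t,t^2,\dots,t^k)$, and regard $\R^0$ as a point of measure one.

\begin{prop}\label{psub}
Let $0\le k\le n$, and let $\phi:\R^k\to\cW_1$ and $\psi:\R^k\to\cW_2$ be measurable. Suppose that
\begin{equation}\label{erel}
\phi(w;t)\approx\psi(w+\Gamma_k(t);t)
\end{equation}
on a large set $Z\subset\R^k\times\R$. Then $\phi(w)\approx0$ on a large subset of $Z$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{tsub}]
Let $\sigma$ be half the measure of the sublevel set, and suppose that $\sigma>0$. Write $(-\beta,\gamma)=\mathsf M\Gamma_n$ with a bounded matrix $\mathsf M$. Substitute $(x+\beta(t),y)=w_0+\mathsf Mw$ with $w\in[0,1]^n$, and average. For some $w_0$, relation \eqref{erel} with $k=n$ holds on a large set, where
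$$\phi(w)=\xi(w_0+\mathsf Mw)\cdot\beta',\qquad\psi(w)=-\eta(w_0+\mathsf Mw)\cdot\gamma'.$$
By \eqref{eadm}, $\|\phi(w)\|\ge1/(4A)$ everywhere. So Proposition~\ref{psub} gives $1\le\sigma^{-O(1)}\varepsilon$.
\end{proof}

Let $k\ge1$, and let $e_k$ be the last coordinate vector of $\R^k$. An \emph{$M$-cube} is a pair $(w,s)\in\R^k\times\R^M$. Its vertices are the points $w+(\omega\cdot s)e_k$ with $\omega\in\{0,1\}^M$. It lies \emph{in} a set if all its vertices do. Put
$$\Delta_s\phi(w)=\sum_\omega(-1)^{|\omega|}\phi(w+(\omega\cdot s)e_k).$$
Call a polynomial \emph{$g$-small} if its coefficients of $t^i$, $i\ge g$, are all $\approx0$.

\begin{lm}\label{lpet}
There is $M_0=M_0(k,n)$ with the following property. Suppose that \eqref{erel} holds on a large subset of $\cA\times\R$, and that $\phi(w)$ is $(g+1)$-small for all $w\in\cA$. Then $\Delta_s\phi(w)$ is $g$-small for a large set of $M_0$-cubes in $\cA$.
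\end{lm}

\begin{proof}
We consider relations
\begin{equation}\label{epet}
\phi(w;t)\approx\sum_{q\in\cQ}\Psi_q(w+q(t,h),h;t)
\end{equation}
that hold on a large set of $(w,t,h)$ with $w\in\cA$. Here $h$ is a vector of parameters, and each $\Psi_q$ is a polynomial of degree less than $n$ in its last variable, with measurable coefficients. The family $\cQ$ is a finite set of nonzero polynomial maps $q=(q_1,\dots,q_k)$ satisfying
\begin{equation}\label{eq}
q(0,h)=0,\qquad\partial_t^2q_i=i\,\partial_tq_{i-1}\quad(2\le i\le k).
\end{equation}
Degrees always refer to $t$. We start with $\cQ=\{\Gamma_k\}$.

Let $b\in\cQ$ have degree at least $2$. A \emph{step at $b$} applies (F2), subtracts the two instances of \eqref{epet}, and adds $s$ to the parameters. We move the shifted copy of $\phi$ to the right side. Each $q\in\cQ\cup\{0\}$ then produces a term at the position
$$
q^*(t)=b(t)+(q-b)(t+s)-(q-b)(s),
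$$
the constant shift being absorbed into the function. Terms at the same position are added together.

The maps $q^*$ satisfy \eqref{eq}. They are nonzero: for $q\in\cQ$ put $s=0$, and for $q=0$ use $\deg b\ge2$. For $q\ne b$,
\begin{equation}\label{edeg}
\deg(q^*-b)=\deg(q-b),\qquad\deg(q^*-q)<\deg(q-b).
\end{equation}
So no other term arrives at $b$, and $\Psi_b$ is replaced by $\Psi_b(\cdot\,;t)-\Psi_b(\cdot\,;t+s)$. After $n$ steps at $b$ this term vanishes, and we delete $b$.

We claim that finitely many steps make every member of $\cQ$ linear. Let $D\ge2$ be the largest degree. Say that $q$ and $q'$ are in the same \emph{$i$-class} if $\deg(q-q')<i$. We show, for $1\le i\le D$, that any $i$-class of maps of degree $D$ can be emptied by steps at its own members. For $i=1$ the class is a single map, and this was just done. Suppose it holds for some $i<D$, and consider an $(i+1)$-class. By \eqref{edeg}, a step at one of its members creates no new occupied $i$-class inside it. Indeed, if $q$ is inside, then $q^*$ is in the $i$-class of $q$, and if $q$ is outside, so is $q^*$. So we can empty its $i$-classes one after another.

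By \eqref{edeg}, every step keeps $q^*$ in the $D$-class of $q$, also for $q=0$. Hence we can empty all $D$-classes of degree $D$, which lowers $D$. This proves the claim. The sequence of steps depends only on $k$ and $n$.

By \eqref{eq}, each $q\in\cQ$ is now $c_q(h)te_k$ for a nonzero polynomial $c_q$. By (F1) and (F3), we can fix $h$ so that the set of $(w,t)$ is large and every $|c_q(h)|\ge\sigma^{O(1)}$. List the numbers $c_q(h)$, each $n$ times, as $c_1,\dots,c_{M_0}$. Apply (F2) with $b(t)=c_ite_k$ for each $i$ in turn. The corresponding flows commute. So, for a large set of $(w,t,s)$, relation \eqref{epet} holds at all the points
$$\Big(w-\sum_i\omega_ic_is_ie_k,\ t+\omega\cdot s\Big),\qquad\omega\in\{0,1\}^{M_0}.$$
The alternating sum over $\omega$ differences each $\Psi_q$ a total of $n$ times in its last variable, and so kills it. Hence
$$
\sum_\omega(-1)^{|\omega|}\phi\Big(w-\sum_i\omega_ic_is_ie_k;\ t+\omega\cdot s\Big)\approx0.
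$$
For a large set of $(w,s)$ this holds for a large set of $t$. By (F3), the coefficient of $t^g$ is then $\approx0$. Since $\phi$ is $(g+1)$-small at every vertex, the shifts $\omega\cdot s$ change that coefficient only by a quantity $\approx0$. The substitution $s_i\mapsto-c_is_i$ preserves largeness and finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{psub}]
We induct on $k$. For $k=0$, (F3) gives $\phi-\psi\approx0$, and \eqref{eadm} gives $\phi\approx0$. Let $k\ge1$, and consider the following statement.

\smallskip
$\mathcal P(M,g)$: \emph{Whenever $\phi,\psi$ satisfy \eqref{erel} on a large set $Z\subset\cA\times\R$, the polynomial $\Delta_s\phi(w)$ is $g$-small for a large set of $M$-cubes in $\cA$.}
\smallskip

The statement $\mathcal P(0,n)$ is trivial. The statement $\mathcal P(0,0)$ implies the proposition, by taking $\cA$ to be the set of $w$ with a large fiber in $Z$.

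We first note that $\mathcal P(M,g)$ implies a stronger conclusion:
\begin{equation}\label{esame}
\begin{gathered}
\text{for a large set of $(w,t,s)$, the polynomial $\Delta_s\phi(w)$ is $g$-small}\\
\text{and $(w+(\omega\cdot s)e_k,t)\in Z$ for all $\omega$.}
\end{gathered}
\end{equation}
Indeed, let $\cA_t=\{w:(w,t)\in Z\}$. By the Cauchy--Schwarz inequality, $Z\cap(\cA_t\times\R)$ is large for a large set of $t$. Now apply $\mathcal P(M,g)$ with $\cA_t$ in place of $\cA$. On the set in \eqref{esame} we also have
\begin{equation}\label{ediff}
\Delta_s\phi(w;t)\approx\Delta_s\psi(w+\Gamma_k(t);t).
\end{equation}

\emph{$\mathcal P(M,g+1)$ implies $\mathcal P(M+M_0,g)$.} For a large set of $s$, the fiber of the set in \eqref{esame} is large. For each such $s$, apply Lemma~\ref{lpet} to \eqref{ediff}. In place of $\cA$, use the set of $w$ for which the cube $(w,s)$ lies in $\cA$ and $\Delta_s\phi(w)$ is $(g+1)$-small. This gives the implication. It follows that $\mathcal P(nM_0,0)$ holds.

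\emph{$\mathcal P(M,0)$ implies $\mathcal P(M-1,0)$ for $M\ge1$.} In \eqref{esame}, write $w=(w',w_k)$ and $s=(s',s_M)$. Replace the variables $(w_k,s_M)$ by
$$z_1=w_k+s_M,\qquad z_2=w_k+t^k.$$
This change of variables preserves measure. For a large set of $(s',z_1,z_2)$, the fiber in $(w',t)$ is large. Fix such a triple, and put
$$
\tilde\phi(w')=\Delta_{s'}\phi(w',z_1)\in\cW_1,\qquad\tilde\psi(w')=\Delta_{s'}\psi(w',z_2)\in\cW_2.
$$
Since $\Delta_s\phi(w)\approx0$, we have $\tilde\phi(w')\approx\Delta_{s'}\phi(w)$ on the fiber. Relation \eqref{ediff} also holds there with $s'$ in place of $s$. Hence
$$\tilde\phi(w';t)\approx\tilde\psi(w'+\Gamma_{k-1}(t);t).$$
By the case $k-1$, $\tilde\phi(w')\approx0$ on a large subset of the fiber. By (F1), $\Delta_{s'}\phi(w)\approx0$ for a large set of $(M-1)$-cubes in $\cA$.

Iterating this implication gives $\mathcal P(0,0)$.
\end{proof}

\appendix
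\section{Some sets without large patterns}

\begin{proof}[Proof of Theorem~\ref{t3}(ii)]
There are $\xi,\eta$ and $i\ge1$ such that $\xi\cdot Q(t)$ and $\eta\cdot P(t)$ are both $t^i+O(t^{i+1})$. Let $\pi(x,y)=\xi\cdot x-\eta\cdot y$ and $b=1+\frac1{2i}$. If $t_0$ is small and $0<t\le t_0$, the images $z_0,z_1,z_2$ of a corner under $\pi$ satisfy
\begin{equation}\label{eap}
|z_1-z_0|\ge t^i/2,\qquad|z_1+z_2-2z_0|\le|z_1-z_0|^b.
\end{equation}
Let $\rho_k=\rho_0^{b^k}$, with $\rho_0$ so small that $M_k=\lfloor\rho_{k-1}/(3\rho_k)\rfloor\ge2$ for all $k\ge1$. By Behrend's theorem \cite{Beh}, there is $\mathcal B_k\subset\{0,\dots,M_k-1\}$ of size at least $M_ke^{-C\sqrt{\log M_k}}$ with no nontrivial three-term progression. Put
$$
\Sigma_K=[0,\rho_K)+\sum_{k=1}^K3\rho_k\mathcal B_k.
$$
Then $|\Sigma_K|\ge\exp(-C'\sqrt{\log(1/\rho_K)})$.

Suppose that $z_0,z_1,z_2\in\Sigma_K$ satisfy \eqref{eap}, and that their digits first fail to agree at place $k$. Then $|z_1-z_0|<\rho_{k-1}$, while
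$$|z_1+z_2-2z_0|>3\rho_k-2\rho_k=\rho_{k-1}^b.$$
This contradicts \eqref{eap}. So all digits agree, and $t^i\le2\rho_K$.

For a suitable $z_*$, the set $E=[0,1]^{l_1+l_2}\cap\pi^{-1}(z_*+\Sigma_K)$ has measure $\gtrsim|\Sigma_K|$. Since $\log(1/\rho_K)$ grows geometrically, we can choose $K$ with $|E|\ge\ep$ and $\log(1/\rho_K)\gtrsim\log^2(1/\ep)$.
\end{proof}

\begin{prop}
Theorem~A fails with $\delta(\ep)=c\,\ep^{C_0}$ whenever $c>0$ and $C_0<3/2$.
\end{prop}

\begin{proof}
Take $N=1$ and $\rho_k=2^{-4^k}$, and let
$$\Sigma=\bigcap_{k=1}^K\big([0,\rho_k)+4\rho_k^{1/2}\Z\big).$$
This set has period $1$ and density $\prod_{k=1}^K(\rho_k^{1/2}/4)\ge4^{-K}\rho_K^{2/3}$. The set $\Sigma-\Sigma$ misses $[\rho_k,3\rho_k^{1/2}]$ for $1\le k\le K$. Let $E$ be the part of $\{x:x_1+x_2\in\Sigma\}$ in a dyadic square of side $\frac14$ inside $[0,1)^2$, chosen so that $|E|\ge4^{-K-2}\rho_K^{2/3}$.

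Suppose that $E$ contains a pattern with $t_1,t_2>0$. Then $s=t_1+t_2<\rho_0$. The sum $p$ of the coordinates of $P_*(t)$ lies in $[s^2/2,2s^2]$, and both $s$ and $p$ belong to $\Sigma-\Sigma$. If $s\in[\rho_k,\rho_{k-1}]$ with $1\le k\le K$, then $s>3\rho_k^{1/2}$. But then $p\in[\rho_k,2\rho_k^{1/2}]$, which is impossible. So $s<\rho_K\le|E|^{3/2-o(1)}$ as $K\to\infty$.
\end{proof}

\end{document}
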